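\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{col}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\inter}{\mathrm{int}\,}
\newcommand{\cover}[1]{\stackrel{#1}{\Longrightarrow}}
\def\qed{{\hfill{\vrule height5pt width3pt depth0pt}\medskip}}

\begin{document}
\begin{center}
{\bf \LARGE A short proof of the shadowing theorem\\[2mm] for chains with dropping dimensions}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Delshams, Simon and Zgliczy\'nski on the shadowing of chains of covering relations with dropping dimensions. The coordinates dropped along an orbit are recorded by a single map from a sphere to itself. Its degree is the product of the degrees of the coverings, so it is onto, and this yields the orbit. The coverings may have arbitrary nonzero degrees.
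\end{abstract}

\section{Introduction}

This paper concerns the topological step in the shadowing of a non-transversal heteroclinic chain. Such chains occur in the construction, by Colliander \emph{et al.}\ \cite{CK}, of solutions of the cubic nonlinear Schr\"odinger equation which move energy to high frequencies. Delshams, Simon and Zgliczy\'nski \cite{DSZ} proposed a mechanism for following them, which they named \emph{dropping dimensions}. A disk is carried along the chain, and each non-transversal passage costs some of its dimensions.

The main theorem of \cite{DSZ} (Theorem 8 there, with its general form, Theorem 9) expresses this through the \emph{covering relations} of \cite{ZGi}. It says that a finite chain of coverings is followed by a true orbit, even if some exit directions are renamed as entry directions on the way.

The proof in \cite{DSZ} adapts the scheme used in \cite{ZGi,WZ} for a constant number of exit directions, in which every point of the orbit is an unknown. One sets up a system of equations on the product of all the h-sets, checks that it is square, deforms it, excludes zeros on four kinds of boundary faces, and solves the resulting linear system. The last step takes the model maps of the coverings to be linear. The definition also allows nonlinear ones, which are handled in \cite{WZ} by a second deformation. Chains with a decreasing number of exit directions appear also in \cite{BM+,WBS}. For these two works we rely on the account in \cite{DSZ}, which reports a slightly different technique.

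Our proof treats one covering at a time. If $\phi$ is a sphere-valued function on the next h-set, $f$ is the covering map and $z$ is the dropped coordinate, we pass to the function $(\phi\circ f,z)$ on the current h-set. This multiplies the degree by the degree of the covering, and the theorem follows by repeating the step. There is no system of equations, and nonlinear model maps need no extra argument. We use no earlier theorem on covering relations, only textbook properties of the degree.

Collapsing the exit set to a point is a standard idea of Conley index theory \cite{C,FR}. Detecting orbits by composing the induced maps goes back to the windows of Easton \cite{E}; see also Gidea \cite{G} and Richeson and Wiseman \cite[Section 4]{RW}, whose argument is the closest to ours. That argument does not pass through a drop, because the collapsed h-sets before and after it are homotopy spheres of different dimensions, and every map between them vanishes on reduced homology. What we add is to keep the dropped coordinate as part of the value of the map.

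The paper is arranged as follows. Section~\ref{sec:idea} explains the idea, and Section~\ref{sec:covrel} recalls the definitions. Section~\ref{sec:main} contains the proof and recovers both theorems of \cite{DSZ}.

\subsection{Notation}

We write $B_k$ for the open unit ball of a norm on $\mathbb{R}^k$, with $B_0=\mathbb{R}^0=\{0\}$ and $\partial B_0=\emptyset$. A product carries the maximum of the norms of its factors, so that $B_{k+d}=B_k\times B_d$.

Our model of the sphere is the one-point compactification $S^k=B_k\cup\{\infty\}$. In particular $S^0=\{0,\infty\}$. For $x\in\mathbb{R}^k$, $a\in S^k$ and $b\in S^d$ we put
\[
[x]=\begin{cases} x & \text{if } x\in B_k,\\ \infty & \text{otherwise,}\end{cases}
\qquad
a\wedge b=\begin{cases} (a,b) & \text{if } a\neq\infty \text{ and } b\neq\infty,\\ \infty & \text{otherwise.}\end{cases}
\]
These are continuous maps $\mathbb{R}^k\to S^k$ and $S^k\times S^d\to S^{k+d}$. A continuous map $\overline{B}_k\to S^k$ equal to $\infty$ on $\partial B_k$ will be identified with the continuous self-map of $S^k$ that it induces, which fixes $\infty$. The same applies to homotopies.

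We use the following properties of the degree of continuous self-maps $g,g'$ of $S^k$ fixing $\infty$ (see \cite[Section 2.2]{H} and \cite[Chapter IV, \S\S 4--5]{D}).
\begin{description}
\item[(D1)] Homotopic maps have equal degrees, $\deg \mathrm{id}=1$, and $\deg(g\circ g')=\deg g\cdot\deg g'$. A map of nonzero degree is onto.
\item[(D2)] The suspension $a\wedge b\mapsto g(a)\wedge b$, a self-map of $S^{k+d}$, has degree $\deg g$.
\item[(D3)] If $A:\overline{B}_k\to\mathbb{R}^k$ is continuous and $A(\partial B_k)\cap B_k=\emptyset$, then the degree of $x\mapsto[A(x)]$ is the local Brouwer degree $\deg(A,B_k,0)$.
\end{description}
For $k=0$ the identity has degree $1$, the constant map has degree $0$, and $\deg(A,B_0,0)=1$, so these properties still hold.

\section{The geometric idea}
\label{sec:idea}

Take a point of a disk spanning the exit directions of the first h-set, and follow its orbit. Each time some directions are dropped, write down the coordinates of the orbit in those directions. In the last h-set, write down the remaining exit coordinates. If the orbit misses one of the h-sets, or meets an exit set, write $\infty$ instead of the whole list.

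The length of the list equals the dimension of the disk, and the boundary of the disk receives the value $\infty$. We therefore have a map from a sphere to itself. It is continuous, because a varying orbit can slip out of an h-set only through the exit set, where the value is already $\infty$. We shall see that its degree is nonzero. Hence every list occurs, and any finite one comes from an orbit that follows the whole chain.

\section{h-sets, covering relations}
\label{sec:covrel}

\subsection{Definitions}

\begin{definition}\cite{ZGi}
An \emph{h-set} is a compact set $N\subset\mathbb{R}^n$, together with integers $u=u(N)\geq 0$ and $s=s(N)\geq 0$ with $u+s=n$, and a homeomorphism $c_N:\mathbb{R}^n\to\mathbb{R}^u\times\mathbb{R}^s$ taking $N$ onto $\overline{B}_u\times\overline{B}_s$.
\end{definition}

All points and maps will be written in the coordinates $c_N$. Thus $N=\overline{B}_u\times\overline{B}_s$, and its boundary is the union of the \emph{exit set} and the \emph{entry set}
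\[
N^-=\partial B_u\times\overline{B}_s,\qquad N^+=\overline{B}_u\times\partial B_s .
\]

\begin{definition}\cite{ZGi}
Let $N,M$ be h-sets in $\mathbb{R}^n$ with $u(N)=u(M)=u$, let $f:N\to\mathbb{R}^n$ be continuous, and let $w$ be a nonzero integer. We write $N\cover{f,w}M$ if there is a homotopy $h_t:N\to\mathbb{R}^n$, $t\in[0,1]$, with $h_0=f$, such that for all $t$
\begin{eqnarray}
h_t(N^-)\cap M&=&\emptyset, \label{eq:exit}\\
h_t(N)\cap M^+&=&\emptyset, \label{eq:entry}
\end{eqnarray}
and $h_1(x,y)=(A(x),0)$ for a map $A:\overline{B}_u\to\mathbb{R}^u$ with $\deg(A,B_u,0)=w$.
\end{definition}

We call $A$ the \emph{model map}, and we omit $w$ when its value is irrelevant. By (\ref{eq:exit}) we have $A(\partial B_u)\cap\overline{B}_u=\emptyset$. For $u=0$ the relation means, as in \cite{DSZ}, that $f(N)\subset\inter M$ and $w=1$; in this case one takes $h_t=(1-t)f$.

\subsection{Dropping exit dimensions}

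\begin{definition}\cite[Definition 6]{DSZ}
\label{def:drop}
Let $N$ be an h-set whose exit space is split as $\mathbb{R}^u\times\mathbb{R}^d$, with $u,d\geq 0$. Write its points as
\[
q=(x,z,y)\in\overline{B}_u\times\overline{B}_d\times\overline{B}_s .
\]
The h-set $\widetilde{N}$ \emph{obtained by dropping $z$} is the same set with the same coordinates, in which $x$ is the exit variable and $(z,y)$ is the entry variable.
\end{definition}

If $d=0$, then $\widetilde{N}=N$. In all cases
\begin{equation}
N^-=\widetilde{N}^-\cup\{q\in N:\ z(q)\in\partial B_d\}. \label{eq:drop}
\end{equation}

\section{The main topological theorem}
\label{sec:main}

\subsection{Pulling back through one covering}

\begin{definition}
A \emph{gauge} on an h-set $M$ is a continuous map $\phi:M\to S^{u(M)}$ equal to $\infty$ on $M^-$. The maps $\phi^y=\phi(\cdot,y)$, for $y\in\overline{B}_{s(M)}$, are mutually homotopic self-maps of $S^{u(M)}$. Their common degree is denoted by $\deg\phi$.
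\end{definition}

We always extend a gauge by the value $\infty$ outside $M$. \emph{The extension is continuous on $\mathbb{R}^n\setminus M^+$}, since every point of $\partial M\setminus M^+$ lies in $M^-$, where $\phi$ already equals $\infty$.

\begin{lemma}
\label{lem:step}
Let $\widetilde{N}$ be obtained from $N$ by dropping $z$, and let $\widetilde{N}\cover{f,w}M$. If $\phi$ is a gauge on $M$, then
\[
\psi(q)=\phi(f(q))\wedge[z(q)]
\]
is a gauge on $N$, and $\deg\psi=w\deg\phi$.
\end{lemma}

\noindent\textbf{Proof:}
Let $h_t$ and $A$ be the homotopy and the model map of the covering. Put
\[
\psi_t(q)=\phi(h_t(q))\wedge[z(q)].
\]
By (\ref{eq:entry}) the point $h_t(q)$ avoids $M^+$, so $\psi_t(q)$ is continuous in $(t,q)$. On $N^-$ one of the two factors is $\infty$, by (\ref{eq:drop}) and (\ref{eq:exit}). Thus the $\psi_t$ are gauges on $N$, all of the same degree, and $\psi_0=\psi$. Finally,
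\[
\psi_1(x,z,y)=\phi(A(x),0)\wedge[z]=\phi^0\big([A(x)]\big)\wedge[z],
\]
where both $\phi(A(x),0)$ and $\phi^0([A(x)])$ equal $\infty$ if $A(x)\notin B_u$. For fixed $y$ this is the suspension of the composition of $\phi^0$ with $x\mapsto[A(x)]$. By (D1)--(D3) its degree is $w\deg\phi$.
\qed

\subsection{The shadowing theorem}

\begin{theorem}
\label{thm:main}
Let $N_1,\dots,N_{L+1}$ be h-sets. For $i=1,\dots,L$, let $\widetilde{N}_i$ be obtained from $N_i$ by dropping a variable $z\in\mathbb{R}^{d_i}$, $d_i\geq 0$, and assume that
\[
\widetilde{N}_i\cover{f_i,w_i}N_{i+1}.
\]
Then for any $\bar y\in B_{s(N_1)}$, $\bar x\in B_{u(N_{L+1})}$ and $\eta_i\in B_{d_i}$ there are points $q_i\in\inter N_i$, $i=1,\dots,L+1$, such that
\[
q_{i+1}=f_i(q_i),\qquad z(q_i)=\eta_i,\qquad i=1,\dots,L,
\]
the entry coordinate of $q_1$ in $N_1$ is $\bar y$, and the exit coordinate of $q_{L+1}$ in $N_{L+1}$ is $\bar x$.
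\end{theorem}

\noindent\textbf{Proof:}
Start with the gauge $\phi_{L+1}(x,y)=[x]$ on $N_{L+1}$, which has degree $1$. For $i=L,\dots,1$ define
\begin{equation}
\phi_i(q)=\phi_{i+1}(f_i(q))\wedge[z(q)],\qquad q\in N_i. \label{eq:rec}
\end{equation}
By Lemma~\ref{lem:step} each $\phi_i$ is a gauge on $N_i$, and $\deg\phi_1=w_1\cdots w_L\neq 0$. Hence $\phi_1^{\bar y}$ is onto, and some $q_1\in N_1$ with entry coordinate $\bar y$ satisfies
\[
\phi_1(q_1)=(\bar x,\eta_L,\dots,\eta_1).
\]
Suppose that $i\leq L$, $q_i\in N_i$ and $\phi_i(q_i)=(\bar x,\eta_L,\dots,\eta_i)$, and put $q_{i+1}=f_i(q_i)$. Then (\ref{eq:rec}) gives $z(q_i)=\eta_i$ and $\phi_{i+1}(q_{i+1})=(\bar x,\eta_L,\dots,\eta_{i+1})$. This value is not $\infty$, so $q_{i+1}\in N_{i+1}$. After $L$ steps we reach $\phi_{L+1}(q_{L+1})=\bar x$, and the orbit has all the prescribed coordinates.

No $q_i$ lies in $N_i^-$, because $\phi_i(q_i)\neq\infty$. None lies in $N_i^+$, by the choice of $\bar y$ for $i=1$ and by (\ref{eq:entry}) for $i>1$. So $q_i\in\inter N_i$.
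\qed

\begin{rem}
{\rm If the model maps are linear, the degree can be avoided. Replace ``of nonzero degree'' by ``homotopic to a homeomorphism through maps fixing $\infty$''. This property is preserved by composition and suspension, and it implies surjectivity because a sphere is not contractible. The map $x\mapsto[Ax]$ has it: the straight-line homotopy from $A$ to the norm-preserving homeomorphism $x\mapsto\|x\|\,Ax/\|Ax\|$, $0\mapsto 0$, keeps the image of $\partial B_u$ outside $B_u$.}
\end{rem}

\subsection{The two statements of Delshams, Simon and Zgliczy\'nski}

Let the phase space be $V_1\oplus\dots\oplus V_L\oplus W_u\oplus W_s$, and let each of $M_1,\dots,M_{L+1}$ be a product of closed balls of positive radii in these subspaces. Make $M_i$ an h-set, by translating and rescaling the balls, with exit directions $V_i\oplus\dots\oplus V_L\oplus W_u$ and entry directions $V_1\oplus\dots\oplus V_{i-1}\oplus W_s$. The order in which the blocks are listed affects only the signs of the degrees. For $i\leq L$, let $\widetilde{M}_i$ be obtained from $M_i$ by dropping the $V_i$-coordinate.

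The first corollary includes the stronger assertion, with prescribed coordinates, that is made in the course of the proof in \cite{DSZ}.

\begin{col}{\rm\cite[Theorem 8]{DSZ}}
Assume that $\widetilde{M}_i\cover{f^{l_i}}M_{i+1}$ for $i=1,\dots,L$. Put $k_0=0$ and $k_i=l_1+\dots+l_i$. Then there is a point $q$ such that
\[
f^{k_i}(q)\in\inter M_{i+1},\qquad i=0,\dots,L.
\]
Moreover, the $W_s$-coordinate of $q$, the $V_i$-coordinate of $f^{k_{i-1}}(q)$ for $i=1,\dots,L$, and the $W_u$-coordinate of $f^{k_L}(q)$ can be prescribed arbitrarily in the corresponding open balls.
\end{col}

\noindent\textbf{Proof:}
Apply Theorem~\ref{thm:main} with $N_i=M_i$ and $f_i=f^{l_i}$. The entry space of $M_1$ is $W_s$, and the exit space of $M_{L+1}$ is $W_u$.
\qed

\begin{col}{\rm\cite[Theorem 9]{DSZ}}
\label{col:gen}
Assume that for $k=0,\dots,L$ we have a chain
\[
N_{k,0}\cover{f_{k,0}}N_{k,1}\cover{f_{k,1}}\cdots\cover{f_{k,i_k}}N_{k,i_k+1},
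\]
and that, for $k<L$, the h-set $N_{k+1,0}$ is obtained from $N_{k,i_k+1}$ by dropping some exit directions. Then there are points $q_k\in N_{k,0}$, $k=0,\dots,L$, such that
\[
\begin{array}{ll}
f_{k,j}\circ\dots\circ f_{k,0}(q_k)\in N_{k,j+1}, &\quad 0\leq j\leq i_k,\ \ 0\leq k\leq L,\\[1mm]
f_{k,i_k}\circ\dots\circ f_{k,0}(q_k)=q_{k+1}, &\quad 0\leq k<L.
\end{array}
\]
\end{col}

\noindent\textbf{Proof:}
List the h-sets in order, leaving out $N_{k,0}$ for $k\geq 1$. Apply Theorem~\ref{thm:main} with the given drops at the sets $N_{k,i_k+1}$, $k<L$, and with $d_i=0$ elsewhere.
\qed

The applications in \cite[Sections 6 and 7]{DSZ} construct chains of coverings for two specific models and then invoke Corollary~\ref{col:gen}. Those constructions are independent of its proof, and we do not repeat them.

\end{document}
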